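\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title{Homomorphisms of tempered holomorphic solution sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
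We prove that every $\C$-linear homomorphism between the sheaves of tempered
holomorphic solutions of two linear analytic systems is a differential
operator of finite order, provided the first system is nonsingular. Neither
continuity nor holonomicity is assumed. Hence an arbitrary coherent
$\cD$-module can be recovered, away from its singular points, from its
tempered solutions regarded as a sheaf of vector spaces. We also prove the
corresponding result for homomorphisms into coherent $\cO$-modules of positive
depth.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the theory of linear analytic differential equations is to
recover a system, that is, a coherent module $\cN$ over the sheaf $\cD$ of
differential operators on a complex manifold $X$, from its solutions. For
regular holonomic systems this is done by the Riemann--Hilbert correspondence
of Kashiwara and Mebkhout \cite{Kas84,Meb}, and for all holonomic systems by
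D'Agnolo and Kashiwara \cite{DK}. But the Laplace, wave and heat equations are
not holonomic. Their solution spaces are infinite dimensional, and the
reconstruction theorem that covers them, due to Prosmans and Schneiders
\cite{PS}, takes the topology of these spaces as part of the data. What it
recovers is the extension of $\cN$ to the ring $\cD^\infty$ of operators of
infinite order. We show here that, at nonsingular points, one can dispense
with topology altogether and recover $\cN$ itself. It is enough to know which
solutions have polynomial growth.

A holomorphic function on a relatively compact subanalytic open set is called
tempered if it is bounded by a constant times a negative power of the distance
to the boundary. These functions form the sheaf $\cO^t$ of Kashiwara and
Schapira \cite{KS} on the subanalytic site. We write $\cS(\cN)$ for the
ordinary sheaf of holomorphic solutions of $\cN$, and $\cS^t(\cN)$ for the
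subanalytic sheaf of tempered solutions. Throughout, $\dim X=n\geq 1$, and
homomorphisms are only required to be $\C$-linear unless we say otherwise.

We start with the system that has one unknown and no equations.

\begin{theorem}\label{thm_free}
Every homomorphism $\cO^t\to\cO^t$ is a holomorphic differential operator,
locally of finite order.
\end{theorem}

For smooth functions the corresponding statement is Peetre's theorem
\cite{Pee}, whose proof rests on cutoff functions. For holomorphic functions,
Ishimura \cite{Ish} showed that the \emph{continuous} endomorphisms of $\cO$
are the sections of $\cD^\infty$. In Theorem \ref{thm_free} continuity is a
conclusion. Nothing is assumed about how the growth of the image of a function
depends on that function.

To state the general result, let $u_1,\dots,u_r$ generate $\cN$ near a point
$\zeta$, and let $\cN_l=\sum_{|\alpha|\leq l}\sum_i\cO\,\partial^\alpha u_i$,
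with $\cN_{-1}=0$. We say $\cN$ is \emph{nonsingular} at $\zeta$ if the
generators can be chosen so that all the stalks $(\cN_l/\cN_{l-1})_\zeta$ are
free over $\cO_\zeta$. Integrable connections and systems with constant
coefficients are nonsingular everywhere. A scalar equation is nonsingular
wherever one of its top order coefficients is nonzero. An arbitrary coherent
$\cD$-module is, locally, nonsingular outside a hypersurface
(Proposition \ref{prop_generic}).

\begin{theorem}\label{thm_main}
Let $\cM,\cN$ be coherent $\cD$-modules, with $\cN$ nonsingular at every
point. Then every homomorphism $\cS^t(\cN)\to\cS^t(\cM)$ is induced by a
unique $\cD$-homomorphism $\cM\to\cN$.
\end{theorem}

The systems may be overdetermined or underdetermined, and their
characteristics may have any multiplicity. When both are connections, the
theorem reduces to the classical comparison of connections with local systems.
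Theorem \ref{thm_main} does not solve the reconstruction problem at singular
points. There the statement is false, as we shall see in Section 5, and we do
not investigate whether derived solution complexes can repair it.

Singularities do less harm to coherent $\cO$-modules. Tempered sections of
these are defined in Section 2. Recall that a coherent $\cO$-module $\cG$ has
positive depth at $\zeta$ if no nonzero germ in $\cG_\zeta$ is annihilated by
the maximal ideal $\mm_\zeta$.

\begin{theorem}\label{thm_coh}
Let $\cF,\cG$ be coherent $\cO$-modules, and suppose $\cG$ has positive depth
at every point. Then every sheaf homomorphism $\cF\to\cG$ that takes tempered
sections to tempered sections is a differential operator, locally of finite
order.
\end{theorem}

Masagutov \cite{Mas} found the same depth condition in the study of
$\cO$-linear maps from Banach valued germs to coherent modules. Here too it
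cannot be dropped, see Proposition \ref{prop_necessary}.

In Section 7 we give applications, among them the following.

\begin{corollary}\label{cor_structure}
Let $h:X\to X'$ be a subanalytic homeomorphism of complex manifolds. If
$h_*\cO^t_X$ and $\cO^t_{X'}$ are isomorphic as sheaves of vector spaces, then
$h$ is biholomorphic.
\end{corollary}

\section{Background}

We fix terminology and recall a few facts. General references are
\cite{GR,Kas03,KS}.

Call an open $U\subset X$ \emph{admissible} if it is subanalytic and
relatively compact. Let $d_U(z)$ be the minimum of $1$ and the distance from
$z$ to $X\setminus U$. The choice of a Riemannian metric will not matter. A
function $f\in\cO(U)$ is tempered if $|f|\leq Cd_U^{-k}$ for some $C,k$. By
Cauchy's estimates, differential operators defined near $\overline U$ preserve
this property. If $U$ is a finite union of admissible sets $U_i$, then
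{\L}ojasiewicz's inequality \cite{BM} gives $c,k>0$ with
\begin{equation}\label{eq_loj}
\max_i d_{U_i}\geq c\,d_U^{\,k}.
\end{equation}

A solution of $\cN$ over $U$ is a $\cD$-homomorphism $f:\cN|_U\to\cO|_U$. It
is tempered if $f(s)$ is tempered on $U'$ whenever $U'\subset U$ is admissible
and $s$ is a section of $\cN$ near $\overline{U'}$. If $u_1,\dots,u_r$
generate $\cN$ near $\overline U$, we identify $f$ with the vector of
functions $f_i=f(u_i)$, and $f$ is tempered precisely when the $f_i$ are.
Uniform convergence of the $f_i$ on compact sets makes $\cS(\cN)(U)$ a
Fr\'echet space.

A homomorphism $\cS^t(\cN)\to\cS^t(\cM)$ is a family of linear maps between
the spaces of tempered solutions over admissible sets, commuting with
restrictions. Every solution is tempered on all sufficiently small balls about
a point of its domain. Therefore such a family is the same thing as a
homomorphism of ordinary sheaves $\cS(\cN)\to\cS(\cM)$ that preserves tempered
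solutions. This is the form in which we shall use it.

\begin{definition}
A section $s$ of a coherent $\cO$-module $\cF$ over an admissible $U$ is
tempered if $U$ is a finite union of admissible sets $U_i$ on each of which
$s$ is a finite sum $\sum f_js_j$, where the $s_j$ are sections of $\cF$ near
$\overline{U_i}$ and the $f_j\in\cO(U_i)$ are tempered.
\end{definition}

For $\cF=\cO$ this agrees with the earlier notion, by \eqref{eq_loj}. A
homomorphism $T$ between $\cO$-modules is a differential operator of order
$\leq k$ if $[\dots[T,\phi_0],\dots,\phi_k]=0$ for all local holomorphic
functions $\phi_0,\dots,\phi_k$.

If $\cN$ is a coherent $\cD$-module, the sheaves $\cN_l$ of the Introduction
are coherent over $\cO$, and $\bigoplus_l\cN_l/\cN_{l-1}$ is coherent over
$\cO[\xi]=\cO[\xi_1,\dots,\xi_n]$, where $\xi_j$ is the symbol of
$\partial_j$. This has a well known consequence.

\begin{proposition}\label{prop_generic}
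Each point has a connected neighborhood $V$ with a nonzero $h\in\cO(V)$ such
that $\cN$ is nonsingular wherever $h\neq0$.
\end{proposition}

\begin{proof}
On a small polydisc $V$ the module $\bigoplus\cN_l/\cN_{l-1}$ is presented by
a finite matrix over $A[\xi]$, where $A\subset\cO(V)$ is a finitely generated
$\C$-algebra, hence a Noetherian domain. By generic freeness
\cite[Theorem 14.4]{Eis}, the cokernel of this matrix over $A[\xi]$ becomes
free over $A[1/h]$ after some nonzero $h\in A$ is inverted. If $h(z)\neq0$,
base change to $\cO_z$ shows that each $(\cN_l/\cN_{l-1})_z$ is projective,
and so free.
\end{proof}

\section{A Continuity Theorem in One Variable}

All our results will be deduced from a theorem on Banach valued functions of
one variable. Let $\Delta=\{|t|<R\}\subset\C$, with $R\leq1$, and let
$\Delta_\pm=\{t\in\Delta:\pm\Imag t>0\}$. Let $E$ be a Banach space and
$c\geq0$ an integer. Consider the equation
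\begin{equation}\label{eq_ode}
y'=B(t)y+\sum_{k=0}^qL_k(t)g^{(k)},
\end{equation}
where $B$ and $L_k$ are holomorphic near $\overline\Delta$, with values in the
spaces of bounded operators $\Hom(\C^c,\C^c)$ and $\Hom(E,\C^c)$. We denote by
$\cP$ the sheaf on $\Delta$ of holomorphic solutions $(g,y)$ with values in
$E\times\C^c$.

\begin{theorem}\label{thm_one}
Let $T:\cP\to\cO$ be a homomorphism that takes bounded sections over
$\Delta_+$ and over $\Delta_-$ to tempered functions. Then
$T:\cP(\Delta)\to\cO(\Delta)$ is continuous.
\end{theorem}

The proof uses two classical facts about boundary values. Put
$I=[-R/2,R/2]$. Below, $D$ stands for an open disc in $\{|t|<R/2\}$ with real
center.

\begin{proposition}\label{prop_cauchy}
Let $\varphi:\R\to E$ be smooth and supported in $I$, and let
\[
g_\pm(t)=\frac1{2\pi i}\int\frac{\varphi(x)}{x-t}\,dx,\qquad t\in\Delta_\pm.
\]
Then $g_\pm$ and each of their derivatives are bounded. If $\varphi$ agrees on
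$D\cap\R$ with a holomorphic $g:D\to E$, then $g_+$ and $g_-$ continue
holomorphically to $D$, and $g_+-g_-=g$ there.
\end{proposition}

\begin{proof}
Integration by parts gives
$2\pi i\,g_\pm^{(k)}(t)=-\int\varphi^{(k+1)}(x)\log(x-t)\,dx$, which is
bounded. In particular $g_\pm$ have continuous boundary values on
$\Delta\cap\R$. The two boundary values of the logarithm differ by a multiple
of a step function, whence $g_+-g_-=\varphi$ there. The last claim follows
from Morera's theorem.
\end{proof}

\begin{proposition}\label{prop_bv}
Given a tempered $F\in\cO(\Delta_+)$, there are $C,m$ with the following
property. Whenever $F$ continues holomorphically to a disc $D$, and
$\psi\in C_c^\infty(D\cap\R)$, we have
$|\int F\psi\,dx|\leq C\|\psi\|_{C^m}$. The same holds for $\Delta_-$.
\end{proposition}

\begin{proof}
Suppose $|F(t)|\leq C(\Imag t)^{-k}$ for $t\in\Delta_+$, $|t|\leq R/2$. For
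$x\in D\cap\R$ let
\[
H(x)=\frac1{k!}\int_{iR/4}^x(x-t)^kF(t)\,dt,
\]
the integral being taken along the segment. On this segment
$|x-t|\leq3\Imag t$, so $H$ has a bound that does not depend on $D$. Since
$H^{(k+1)}=F$, the claim follows on integrating by parts.
\end{proof}

We can now run a gliding hump argument, as in \cite{Pee} or, for holomorphic
germs, \cite{Mas}. The humps will be placed in the jump between two sections.

\begin{proof}[Proof of Theorem \ref{thm_one}]
By the closed graph theorem it suffices to rule out a sequence
$s_k\to0$ in $\cP(\Delta)$ with $Ts_k\to F\neq0$. Suppose there is one.

Choose smooth functions $\chi_j$, $j=1,2,\dots$, with disjoint supports in
$I$, and disjoint discs $D_j$ with $\chi_j=1$ on $D_j\cap\R$. As $F$ does not
vanish identically on any interval, there are $\psi_j\in C_c^\infty(D_j\cap\R)$
with $\int F\psi_j=1$. Let $\sigma_j=(g_j,y_j)$ be the section
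$2j\|\psi_j\|_{C^j}s_k$, with $k=k(j)$ so large that
\begin{equation}\label{eq_hump}
\|\chi_jg_j\|_{C^j}\leq2^{-j},\qquad \sup_I|y_j|\leq1,\qquad
\Bigl|\int(T\sigma_j)\psi_j\,dx\Bigr|\geq j\|\psi_j\|_{C^j}.
\end{equation}

Apply Proposition \ref{prop_cauchy} to the smooth function
$\varphi=\sum\chi_jg_j$. With the resulting $g_\pm$, take any solutions
$y_\pm$ of \eqref{eq_ode} on $\Delta_\pm$. The inhomogeneous term is bounded,
so $y_\pm$ are bounded by Gronwall's inequality. They continue, along with
$g_\pm$, to each $D_j$. Thus we have sections
\[
s_\pm=(g_\pm,y_\pm)\in\cP\Bigl(\Delta_\pm\cup\bigcup_jD_j\Bigr),
\]
and by hypothesis $Ts_\pm$ are tempered on $\Delta_\pm$.

Let $K\subset\cP(\Delta)$ be the $c$-dimensional space of sections with $g=0$.
Since $g_+-g_-=g_j$ on $D_j$, there is a $\kappa_j\in K$ with
\begin{equation}\label{eq_jump}
\sigma_j=s_+-s_-+\kappa_j\qquad\text{on }D_j.
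\end{equation}
The value of $\kappa_j$ at the center of $D_j$ is bounded independently of
$j$. Hence the $\kappa_j$ form a bounded set in $K$, and as $\dim K<\infty$,
the functions $T\kappa_j$ are uniformly bounded on $I$. Now apply $T$ to
\eqref{eq_jump} and integrate against $\psi_j$. Proposition \ref{prop_bv}
gives $C,m$ independent of $j$ such that
\[
\Bigl|\int(T\sigma_j)\psi_j\,dx\Bigr|\leq C\|\psi_j\|_{C^m}.
\]
For large $j$ this contradicts \eqref{eq_hump}.
\end{proof}

\section{Lemmas on the Cauchy Problem}

To use Theorem \ref{thm_one} we must describe the solutions of a nonsingular
system along a line by an equation like \eqref{eq_ode}. The lemmas that follow
are a form of Riquier's existence theorem \cite{Riq}, with the monomial order
chosen as in Bayer and Stillman \cite{BS}. We give proofs because we need
estimates that are uniform as the radius of convergence shrinks.

Let $\cN$ be nonsingular at $0\in\C^n$, with generators $u_1,\dots,u_r$ as in
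the definition. By a \emph{monomial} we mean a pair $\mu=(\alpha,i)$, where
$\alpha$ is a multi-index and $1\leq i\leq r$. We write $|\mu|=|\alpha|$,
$\mu+\gamma=(\alpha+\gamma,i)$ and $\partial^\mu u=\partial^\alpha u_i$.
Similarly, $\partial^\mu f=\partial^\alpha f_i$ for a solution $f$. Let
$e_1=(1,0,\dots,0)$.

\begin{lemma}\label{lemma_normal}
After a linear change of coordinates and a rescaling of the $u_i$, there are a
polydisc $V$ about $0$ and a set $\mathcal B$ of monomials such that:
\begin{enumerate}
\item[(i)] For each $l$, the $\partial^\mu u$ with $\mu\in\mathcal B$,
$|\mu|\leq l$, form an $\cO$-basis of $\cN_l$ over $V$.
\item[(ii)] $\mathcal B$ is the disjoint union of a finite set $\mathcal C$
and of rays $\{\nu+le_1:l\geq0\}$, $\nu\in\mathcal R$, where each
$\nu\in\mathcal R$ has $\alpha_1=0$.
\item[(iii)] There are finitely many monomials $\mu_k$ such that every
monomial outside $\mathcal B$ has the form $\mu_k+\gamma$, and
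\begin{equation}\label{eq_rel}
\partial^{\mu_k}u=\sum_{\nu\in\mathcal B,\ |\nu|\leq|\mu_k|}
c_{k\nu}\,\partial^\nu u,\qquad
\sum_{|\nu|=|\mu_k|}|c_{k\nu}|\leq\frac14\ \text{ on }V,
\end{equation}
with $c_{k\nu}$ holomorphic near $\overline V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graded module $\bigoplus_l(\cN_l/\cN_{l-1})_0\otimes_{\cO_0}\C$ has the
form $\C[\xi]^r/J$. Choose a nonzero linear form that lies in none of its
associated primes, except possibly $(\xi_1,\dots,\xi_n)$. We may assume it is
$\xi_1$. Multiplication by $\xi_1$ then has a kernel of finite length, so it
is injective in all degrees $\geq l_0$, say.

Order the monomials lexicographically by
$(|\alpha|,-\alpha_1,\dots,-\alpha_n,i)$. Let $\mathcal B$ consist of those
that are not leading monomials of elements of $J$. They form a basis of
$\C[\xi]^r/J$. By freeness and Nakayama's lemma, (i) holds for the stalks at
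$0$.

If $\mu+e_1\in\mathcal B$, then $\mu\in\mathcal B$. Conversely, suppose
$|\mu|\geq l_0$ and $\mu+e_1$ is the leading monomial of a homogeneous
$p\in J$. By our choice of order $p=\xi_1p'$. Then $p'\in J$, and its leading
monomial is $\mu$. Thus a ray in the direction $e_1$ either lies in
$\mathcal B$, or meets $\mathcal B$ only in degrees $<l_0$. This proves (ii).

Let the $\mu_k$ be the minimal monomials outside $\mathcal B$ with respect to
divisibility. They are finite in number. Expand $\partial^{\mu_k}u$ in our
basis at $0$. The element $\mu_k-\sum_{|\nu|=|\mu_k|}c_{k\nu}(0)\nu$ is in
$J$, so its leading monomial must be $\mu_k$. Hence for $|\nu|=|\mu_k|$ we
have $c_{k\nu}(0)=0$ unless $\nu<\mu_k$. Put
\[
\omega(\alpha,i)=i-\sum_j\alpha_jq^{n+1-j}.
\]
If $q$ is large, then $\omega(\nu)<\omega(\mu_k)$ whenever $\nu<\mu_k$ and
$|\nu|=|\mu_k|$. By rescaling the coordinates and the $u_i$ we can multiply
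each $\partial^\mu u$ by $\epsilon^{\omega(\mu)}$. This multiplies $c_{k\nu}$
by $\epsilon^{\omega(\mu_k)-\omega(\nu)}$. Taking first $\epsilon$ and then
$V$ small, we obtain (iii).

For each $\mu\notin\mathcal B$ fix a representation $\mu=\mu_k+\gamma$.
Differentiating \eqref{eq_rel},
\begin{equation}\label{eq_diff}
\partial^\mu u=\sum_\nu\sum_{\delta\leq\gamma}\binom\gamma\delta
\partial^\delta c_{k\nu}\,\partial^{\nu+\gamma-\delta}u.
\end{equation}
For fixed $l$, this is a diagonally dominant linear system for the
$\partial^\mu u$ with $\mu\notin\mathcal B$, $|\mu|=l$. It can therefore be
solved on all of $V$. By induction on $l$, the sections in (i) generate
$\cN_l$ over $V$. Their relations form a coherent subsheaf of a free module.
Its stalk at $0$ is zero and $V$ is connected, so it vanishes.
\end{proof}

If $\cN=\cD^r$, the lemma holds in any coordinates, with $\mathcal B$ the set
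of all monomials. In general we may assume that $\cN$ has a finite
presentation in terms of the $u_i$ near $\overline V$.

For $a\in V$, let us call a linear map $\ell:\cN_a\to\C$ a \emph{formal
solution} at $a$ if $\ell(\phi s)=\phi(a)\ell(s)$ for $\phi\in\cO_a$. By (i),
the values $\ell(\partial^\mu u)$, $\mu\in\mathcal B$, can be prescribed
arbitrarily and determine $\ell$. We use the norm $\|z\|=\sum|z_j|$.

\begin{lemma}\label{lemma_estimate}
There is a $\rho_0\in(0,1]$ with the following property. Let $a\in V$,
$0<\rho\leq\rho_0$, and let $\ell$ be a formal solution at $a$ such that
\begin{equation}\label{eq_bound}
|\ell(\partial^\mu u)|\leq A\,|\mu|!\,\rho^{-|\mu|}
\end{equation}
for $\mu\in\mathcal B$. Then \eqref{eq_bound} holds for all $\mu$. Moreover,
there is a solution $f$ on $\{\|z-a\|<\rho/2\}$ with
$\partial^\mu f(a)=\ell(\partial^\mu u)$ for all $\mu$, and $|f_i|\leq2A$.
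\end{lemma}

\begin{proof}
Choose $M$ so that $|\partial^\delta c_{k\nu}|\leq|\delta|!\,M^{|\delta|+1}$
on $V$. Let $A_l=\max_{|\mu|=l}|\ell(\partial^\mu u)|\rho^l/l!$, and assume
$A_{l'}\leq A$ for $l'<l$. Apply $\ell$ to \eqref{eq_diff} with $|\mu|=l$, and
multiply by $\rho^l/l!$. The terms of degree $l$ contribute at most $A_l/4$.
Among the others, fix $\nu$ and $j=|\delta|$, and put $s=|\mu_k|-|\nu|$, so
that $j+s\geq1$. Together these contribute at most
\[
\binom{|\gamma|}j\,j!\,M^{j+1}A\,\frac{(l-j-s)!}{l!}\,\rho^{j+s}
\leq AM^{j+1}\rho^{j+s}.
\]
If $\rho_0$ is small, the sum over $\nu$ and $j$ is at most $A/2$. Hence
$A_l\leq\max(A,A_l/4+A/2)$, and so $A_l\leq A$.

The series $f_i=\sum_\alpha\ell(\partial^\alpha u_i)(z-a)^\alpha/\alpha!$ is
now dominated by $A\sum_l(\|z-a\|/\rho)^l$. For any differential operators
$P_i$ we have $(\sum P_if_i)(a)=\ell(\sum P_iu_i)$. So if $\sum P_iu_i=0$, all
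derivatives of $\sum P_if_i$ vanish at $a$. Thus $f$ is a solution, once
$\rho_0$ is so small that the presentation of $\cN$ is valid on the
$\rho_0$-neighborhood of $V$.
\end{proof}

Write $z=(t,z')$ with $t=z_1$, and fix a line $z'=b$ in $V$. The \emph{data}
of a solution $f$ along this line are the functions
\[
g_\nu(t)=\partial^\nu f(t,b),\quad\nu\in\mathcal R,\qquad
y_\mu(t)=\partial^\mu f(t,b),\quad\mu\in\mathcal C.
\]
Expanding $\partial^{\mu+e_1}u$, $\mu\in\mathcal C$, in the basis (i), we see
that the data satisfy an equation
\begin{equation}\label{eq_line}
y'=B(t)y+\sum_{k=0}^qL_k(t)g^{(k)}
\end{equation}
with holomorphic coefficients, in which only finitely many $g_\nu$ occur.

\begin{lemma}\label{lemma_line}
Let $W\times\{b\}\subset V$, with $W\subset\C$ open, and let
$g_\nu,y_\mu\in\cO(W)$ satisfy \eqref{eq_line}. Define $v_\mu$ for
$\mu\in\mathcal B$ by $v_{\nu+le_1}=g_\nu^{(l)}$ if $\nu\in\mathcal R$, and
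$v_\mu=y_\mu$ if $\mu\in\mathcal C$. Suppose $d_W\leq\rho_0$, and
\[
|v_\mu(t)|\leq A(t)\,|\mu|!\,d_W(t)^{-|\mu|},\qquad \mu\in\mathcal B,\ t\in W,
\]
with a continuous function $A$. Then $(g,y)$ are the data of a unique solution
$f$ on
\[
\widehat W=\{(t,z'):t\in W,\ \|z'-b\|<d_W(t)/2\},
\]
and $|f_i(t,z')|\leq2A(t)$.
\end{lemma}

\begin{proof}
The quotient $\cN/\sum_{j\geq2}(z_j-b_j)\cN$ is a free module over the
functions of $t$, with basis $\partial^\mu u$, $\mu\in\mathcal B$, and
$\partial_1$ acts on it. Over $W$, define an $\cO$-linear map $\ell$ from it
to $\cO$ by $\ell(\partial^\mu u)=v_\mu$. Then $\ell$ commutes with
$\partial_1$. Indeed, it suffices to check this on the basis, where it holds
by the definition of $v_\mu$ and by \eqref{eq_line}. Put
\[
f_i(t,z')=\sum_\beta\ell(\partial_{z'}^\beta u_i)(t)\,(z'-b)^\beta/\beta!.
\]
For each $t$, $\ell(\cdot)(t)$ is a formal solution at $(t,b)$. By Lemma
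\ref{lemma_estimate} the series converges locally uniformly on $\widehat W$
and obeys the stated bound. Further,
$\partial^\mu f(t,b)=\ell(\partial^\mu u)(t)$ for all $\mu$, so $f$ is a
solution near $W\times\{b\}$. Every component of $\widehat W$ meets
$W\times\{b\}$. Hence $f$ is a solution throughout, and is determined by its
data.
\end{proof}

If $W$ is a half disc, then $\widehat W$ is semialgebraic. With a constant
$c>0$ we have
\begin{equation}\label{eq_horn}
d_{\widehat W}(t,z')\leq d_W(t),\qquad d_{\widehat W}(t,b)\geq c\,d_W(t).
\end{equation}

\section{The Proof of Theorem \ref{thm_main}}

We keep the notation of Section 4. With Theorem \ref{thm_coh} in view, we
allow the target to live on a submanifold
$Z=V\cap\{z_{d+1}=\dots=z_n=0\}$, where $1\leq d\leq n$.

\begin{proposition}\label{prop_key}
Let $T:\cS(\cN)|_V\to\cO_Z$ be a homomorphism. Suppose that for each tempered
solution $f$ on an admissible $U\Subset V$ there are $C,k$ such that
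$|Tf|\leq Cd_U^{-k}$ on $U\cap Z$. Then there are $a_\mu\in\cO(Z)$, all but
finitely many of them zero, such that
\begin{equation}\label{eq_expansion}
Tf(z)=\sum_{\mu\in\mathcal B}a_\mu(z)\,\partial^\mu f(z)
\end{equation}
for every $z\in Z$ and every solution $f$ near $z$.
\end{proposition}

\begin{proof}
First we show that $T:\cS(\cN)(U)\to\cO(U\cap Z)$ is continuous for each open
$U\subset V$. Let $a=(a_1,b)\in U\cap Z$. Choose $\rho\leq\rho_0$ so that $U$
contains the polydisc of radius $3\rho$ about $a$. Let $\Delta$ be the disc of
radius $\rho$ about $a_1$, and $E$ the Banach space of families
$(g_\nu)_{\nu\in\mathcal R}$ with
\[
\sup_\nu|g_\nu|\,\rho^{|\nu|}/|\nu|!<\infty.
\]
Equation \eqref{eq_line} defines a sheaf $\cP$ on $\Delta$, as in Section 3.

Suppose $(g,y)\in\cP(W)$ is bounded by $A$. Since $d_W\leq\rho$, Cauchy's
estimates give
\[
|g_\nu^{(l)}|\leq A\,l!\,|\nu|!\,d_W^{-l}\rho^{-|\nu|}
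\leq A\,(l+|\nu|)!\,d_W^{-l-|\nu|}.
\]
By Lemma \ref{lemma_line}, $(g,y)$ are the data of a bounded solution $f$ on
$\widehat W$. All sections of $\cP$ are locally bounded, so
$(g,y)\mapsto Tf(\cdot,b)$ defines a homomorphism $\cP\to\cO$. In view of
\eqref{eq_horn} it satisfies the hypothesis of Theorem \ref{thm_one}, and is
therefore continuous on $\cP(\Delta)$. The data of a solution $f$ on $U$ lie
in $\cP(\Delta)$ and depend continuously on $f$. Hence $f\mapsto Tf(a)$ is
continuous. As $a$ was arbitrary, the closed graph theorem gives our claim.

Next we obtain \eqref{eq_expansion} as an infinite series. For
$\mu\in\mathcal B$ and $z\in Z$, let $f_{\mu,z}$ be the solution with
$\partial^\mu f_{\mu,z}(z)=1$ and $\partial^\nu f_{\mu,z}(z)=0$ for the other
$\nu\in\mathcal B$. By Lemma \ref{lemma_estimate}, for each
$\epsilon\leq\rho_0$ it exists on the ball of radius $\epsilon/2$ about $z$,
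and is bounded there by $2\epsilon^{|\mu|}/|\mu|!$. Its Taylor coefficients at
$z$ are holomorphic in $z$, by Lemma \ref{lemma_normal}(i). So $f_{\mu,z}$
depends holomorphically on $z$. As $T$ is continuous, the functions
$a_\mu(z)=Tf_{\mu,z}(z)$ are holomorphic, and on compact subsets of $Z$
\begin{equation}\label{eq_coeff}
|a_\mu|\leq C_\epsilon\,\epsilon^{|\mu|}/|\mu|!\qquad
\text{for every }\epsilon>0.
\end{equation}
The derivatives at $z$ of any solution $f$ satisfy \eqref{eq_bound} with some
$A,\rho$. For $\mu\in\mathcal B$, those of
\[
f-\sum_{\mu\in\mathcal B,\ |\mu|<l}\partial^\mu f(z)\,f_{\mu,z}
\]
satisfy it with $2^{-l}A$ and $\rho/2$. By Lemma \ref{lemma_estimate} this
difference tends to $0$ uniformly near $z$, and \eqref{eq_expansion} follows.

It remains to show that the series terminates. For $\nu\in\mathcal R$,
$z\in Z$ and $\tau\neq z_1$ let
\[
\Lambda_\nu(z,\tau)=\sum_{l=0}^\infty(-1)^l\frac{(|\nu|+l)!}{|\nu|!}\,
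\frac{a_{\nu+le_1}(z)}{(z_1-\tau)^{|\nu|+l+1}}.
\]
By \eqref{eq_coeff} the series converges locally uniformly. We claim that for
each $(\tau,b)\in Z$ there is an integer $m$ such that
\begin{equation}\label{eq_pole}
|\Lambda_\nu((\tau+s,b),\tau)|\leq m|s|^{-m}\qquad
\text{for all }\nu\in\mathcal R,\ 0<|s|<1/m.
\end{equation}

Let $W$ be a small half disc centered at $\tau$. Given $\nu\in\mathcal R$, put
$g_\nu=(t-\tau)^{-|\nu|-1}$ and let the other components of $g$ be zero. Then
\[
|g_\nu^{(l)}|\leq d_W^{-1}\,(|\nu|+l)!\,d_W^{-|\nu|-l}.
\]
For all but finitely many $\nu$, equation \eqref{eq_line} is solved by $y=0$.
For the remaining $\nu$ take any solution $y$ on $W$. It is tempered, by
Gronwall's inequality along segments from a fixed point of $W$. Lemma
\ref{lemma_line} and \eqref{eq_horn} now produce solutions $f^\nu$ on
$U=\widehat W$ that, for some $k$, form a bounded set in the Banach space
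\[
\{f\in\cS(\cN)(U):\sup d_U^{\,k}|f|<\infty\}.
\]
This space is the union, over $j\geq1$, of the symmetric convex sets on which
$|Tf|\leq j\,d_U^{-j}$. They are closed, since $T$ is continuous. By Baire's
theorem one of them is a neighborhood of $0$. Therefore
$|Tf^\nu(t,b)|\leq Cd_W(t)^{-j}$ with $C,j$ independent of $\nu$. On the other
hand, by \eqref{eq_expansion},
\[
Tf^\nu(t,b)=\Lambda_\nu((t,b),\tau)+\sum_{\mu\in\mathcal C}a_\mu(t,b)y_\mu(t).
\]
So $\Lambda_\nu((t,b),\tau)$ obeys a bound of the same kind. Finally, for
small $s\neq0$ we have $d_W(\tau+s)\geq|s|/2$ for one of the four half discs
with horizontal or vertical diameter. This proves \eqref{eq_pole}.

For large fixed $m$, the points $(\tau,b)$ of a compact polydisc in $Z$ at
which \eqref{eq_pole} holds form a closed set. By Baire's theorem again, for
some $m$ this set has nonempty interior $O$. If $z\in O$, then the Laurent
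series $\Lambda_\nu(z,\cdot)$ has a pole of order at most $m$ at $\tau=z_1$.
Thus $a_{\nu+le_1}=0$ on $O$, and hence on $Z$, whenever $|\nu|+l\geq m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm_main} and \ref{thm_free}]
Consider first a homomorphism $T:\cS^t(\cN)\to\cO^t$. Proposition
\ref{prop_key}, with $Z=V$, shows that locally $Tf=f(s)$, where
$s=\sum a_\mu\partial^\mu u$. The section $s$ of $\cN$ is determined by $T$,
because $a_\mu(z)=Tf_{\mu,z}(z)$. So these local sections patch. The case
$\cN=\cD$ is Theorem \ref{thm_free}.

Now let $T:\cS^t(\cN)\to\cS^t(\cM)$. For a local section $w$ of $\cM$, apply
what we have just proved to $f\mapsto(Tf)(w)$. We obtain a unique section
$\phi(w)$ of $\cN$ such that $(Tf)(w)=f(\phi(w))$ for all $f$. Uniqueness
implies that $\phi:\cM\to\cN$ is a $\cD$-homomorphism, and that it is the only
one with $Tf=f\circ\phi$.
\end{proof}

Both existence and uniqueness can fail at a singular point. On $X=\C$, the
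nonzero module $\cD/\cD z$ has no holomorphic solutions other than $0$. The
solutions of $\cN=\cD/\cD(z^2\partial+1)$ are the locally constant multiples
of $e^{1/z}$, and only the zero solution exists near $0$. Sending $ce^{1/z}$
to $c$ defines a homomorphism $\cS^t(\cN)\to\cO^t$. No section of $\cN$ near
$0$ induces it, since $e^{-1/z}$ is not meromorphic.

\section{Homomorphisms of Coherent Sheaves}

\begin{proof}[Proof of Theorem \ref{thm_coh}]
We work near a point $\zeta$. Composing the given homomorphism $T$ with an
$\cO$-epimorphism, we may assume $\cF=\cO^r$. By primary decomposition,
$\cG_\zeta$ embeds in a finite sum of modules, each of which has a single
associated prime, one of the associated primes of $\cG_\zeta$. This embedding
extends to an embedding of coherent sheaves near $\zeta$. As
$\cO$-homomorphisms preserve tempered sections, we may assume that $\cG_\zeta$
has a single associated prime $\mathfrak p$. The depth condition says that
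$\mathfrak p\neq\mm_\zeta$. Hence the support $Y$ of $\cG$ has dimension
$d\geq1$ at $\zeta$.

By local parametrization \cite{GR}, after shrinking the neighborhood there is
a coordinate projection $\pi$ that maps $Y$ finitely onto a polydisc in
$\C^d$, with $Y\cap\pi^{-1}(0)=\{\zeta\}$. The sheaf $\pi_*\cG$ is coherent.
Its stalk at $0$ is torsion free, because $\mathfrak p$ contains no nonzero
germ pulled back from $\C^d$. So we may assume $\pi_*\cG$ embeds in a free
module. We may also assume there is a holomorphic $h\not\equiv0$ on the
polydisc such that, over $\{h\neq0\}$, the sheaf $\pi_*\cG$ is locally free
and $\pi|_Y$ is an unbranched covering. The set
$Y^\circ=\{z\in Y:h(\pi z)\neq0\}$ then has finitely many components.

Near a point of $Y^\circ$ choose coordinates $(x,w)$ with $\pi(x,w)=x$ and
$Y=\{w=0\}$. There we have an isomorphism $\theta:\cG\to\cO_Y^k$ of modules
over the functions of $x$. Also $w^\beta\cG=0$ for $|\beta|=q$, with some $q$.
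Thus for a function $f$ and a section $s$ of $\cG$,
\[
\theta(fs)=\sum_{|\beta|<q}\frac1{\beta!}\,
\partial_w^\beta f|_Y\;\theta(w^\beta s).
\]
By Cauchy's estimates and \eqref{eq_loj}, the components of $\theta T$ satisfy
the hypothesis of Proposition \ref{prop_key} with $\cN=\cD^r$. Hence they are
differential operators. So is $\theta^{-1}$, since
$[\theta^{-1},\phi]=(\phi(x,0)-\phi)\theta^{-1}$ shows that its $q$-fold
commutators vanish. We conclude that $T$ is a differential operator near each
point of $Y^\circ$.

Pick a point in each component of $Y^\circ$, and let $m$ bound the orders of
$T$ near these points. Consider the section
\begin{equation}\label{eq_comm}
[\dots[T,\phi_0],\dots,\phi_m]\,v
\end{equation}
of $\cG$. If the $\phi_j$ and $v$ are polynomial, it vanishes near the chosen
points, and so on all of $Y^\circ$ by the identity theorem. Differential
operators are continuous in the $\mm_z$-adic topology, in which polynomials
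are dense and $\cG_z$ is separated. Hence \eqref{eq_comm} vanishes at the
points of $Y^\circ$ for arbitrary local holomorphic $\phi_j$ and $v$. By the
Nullstellensatz, each of its germs is then annihilated by a power of
$h\circ\pi$. But the stalks of $\cG$ are direct summands of the torsion free
stalks of $\pi_*\cG$. Therefore \eqref{eq_comm} is zero, and $T$ has order
$\leq m$ near $\zeta$.
\end{proof}

As in \cite{Mas}, a discontinuous linear functional shows that the depth
condition is needed.

\begin{proposition}\label{prop_necessary}
If a coherent $\cO$-module $\cG$ fails to have positive depth at $\zeta$,
there is a homomorphism $\cO\to\cG$ that preserves tempered sections and is
not a differential operator near $\zeta$.
\end{proposition}

\begin{proof}
There is a nonzero global section $s$ of $\cG$, supported at $\zeta$, with
$\mm_\zeta s=0$. Choose a linear $\lambda:\cO_\zeta\to\C$ that vanishes on no
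power of $\mm_\zeta$. Let $Tf=\lambda(f_\zeta)s$ if $f$ is defined at $\zeta$,
and $Tf=0$ otherwise. Every value of $T$ is tempered. If $T$ had order
$\leq m$, it would map $\mm_\zeta^{m+1}$ into $\mm_\zeta s=0$.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor_structure}]
An isomorphism $h_*\cO_X^t\to\cO^t_{X'}$ identifies the endomorphisms of these
sheaves over corresponding open sets. By Theorem \ref{thm_free} it induces an
isomorphism $h_*\cD_X\to\cD_{X'}$ of sheaves of $\C$-algebras. Since orders
add under multiplication, the invertible elements of a stalk of $\cD$ are the
invertible germs of functions. These span the stalk of $\cO$. We thus obtain
an isomorphism of algebras $h_*\cO_X\to\cO_{X'}$. It preserves the values of
germs, because the value of $f$ is the only constant $c$ for which $f-c$ is
not invertible. So it is given by composition with $h^{-1}$, and both $h$ and
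$h^{-1}$ are holomorphic.
\end{proof}

Theorem \ref{thm_main} and Proposition \ref{prop_generic} together give a
reconstruction theorem that requires no hypothesis on the system.

\begin{corollary}
Let $\cN$ be any coherent $\cD$-module. On a dense open set, which locally
contains the complement of a hypersurface, evaluation identifies $\cN$ with
the sheaf of homomorphisms $\cS^t(\cN)\to\cO^t$. If two coherent $\cD$-modules
have isomorphic sheaves of tempered solutions, then they are isomorphic on
every open set where both are nonsingular.
\end{corollary}

\begin{proof}
The first claim is Theorem \ref{thm_main} with $\cM=\cD$. For the second,
apply the theorem to the isomorphism and to its inverse. By uniqueness, the
resulting $\cD$-homomorphisms are inverse to each other.
\end{proof}

Lastly, the linear symmetries of an equation are usually sought among
differential operators. For symmetries that are local and preserve polynomial
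growth, this involves no loss of generality.

\begin{corollary}
Let $P$ be a holomorphic differential operator whose top order coefficients
have no common zero. Every endomorphism of the sheaf of tempered solutions of
$Pf=0$ is locally given by a differential operator $L$ with $PL\in\cD P$, and
$L$ is unique modulo $\cD P$.
\end{corollary}

\begin{proof}
Let $\cN=\cD/\cD P$. Each $(\cN_l/\cN_{l-1})_\zeta$ is the cokernel of
multiplication by the principal symbol of $P$. This is a map of finite free
modules that remains injective modulo $\mm_\zeta$, so its cokernel is free.
Thus $\cN$ is nonsingular, and Theorem \ref{thm_main} applies with $\cM=\cN$.
\end{proof}

\end{document}
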